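\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\title{A short existence proof for the quasilinear Schr\"odinger--Poisson system\\ by penalizing the scaling parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two existence theorems of Du, Su and Wang for the $(p,q)$-Schr\"odinger--Poisson system, in their full range of parameters. We add the square of the scaling parameter to Jeanjean's augmented functional. The resulting functional satisfies the ordinary Palais--Smale condition on radial functions, and its critical points still give exact solutions. Both theorems then follow from one application of the classical mountain pass theorem.
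\end{abstract}

\section{Introduction}

For $\lambda>0$, consider the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta_p u+|u|^{p-2}u+\lambda\phi|u|^{s-2}u=|u|^{r-2}u&\text{in }\R^3,\\
-\Delta_q\phi=|u|^s&\text{in }\R^3.
\end{cases}
\end{equation}
Write $k'=k/(k-1)$ and $k^*=3k/(3-k)$, and put $m=(q^*)'$. We assume throughout that
\begin{equation}\label{hyp}
1<p,q<3,\qquad s>1,\qquad p<ms<p^*,\qquad p<r<p^*.
\end{equation}
These are exactly the hypotheses of \cite{DSW}. The further condition $q>3p/(5p-3)$ listed there is equivalent to $m<p^*$, so it follows from \eqref{hyp}. A \emph{solution} means a weak solution $(u,\phi)\in W^{1,p}(\R^3)\times D^{1,q}(\R^3)$. Set
\[
r_0=\frac{pq(1+s)}{p(q-1)+q}=\frac{1+s}{1/p+1/q'}.
\]

\begin{theorem}
Assume \eqref{hyp}.
\begin{enumerate}
\item[\rm(i)] If $r>r_0$, then \eqref{sys} has a solution with $u\neq0$ for every $\lambda>0$.
\item[\rm(ii)] There is $\lambda^*>0$ such that \eqref{sys} has a solution with $u\ne0$ for every $\lambda\in(0,\lambda^*)$.
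\end{enumerate}
In both cases $u$ can be taken radial.
\end{theorem}

\paragraph{Known results.}
Parts (i) and (ii) are Theorems 1.1 and 1.2 of Du, Su and Wang \cite{DSW}. They extend the existence results of Ruiz \cite{Ruiz} for $p=q=s=2$, where $r_0=3$, and those of \cite{DSW1,DSW2} for $q=2$ with $s=2$ or $s=p$. Variants with potentials are studied in \cite{DF,HZ}. I know of no proof of the full statement simpler than the one in \cite{DSW}.

The main difficulty is that the nonlocal energy has degree $q's$, which may exceed $r$. The usual bound on Palais--Smale sequences is then unavailable. For (i), the proof in \cite{DSW} follows Jeanjean \cite{J}; see also \cite{HIT}. The energy $J$ is replaced by $(\tau,u)\mapsto J(T_\tau u)$, where $T_\tau$ is a group of scalings. This functional is invariant under $(\tau,u)\mapsto(\tau+\sigma,T_{-\sigma}u)$, so it fails the Palais--Smale condition at every critical level. One therefore compares two minimax levels and uses a quantitative minimax principle to select a special Palais--Smale sequence.

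Work on related problems uses a deformation theory for a Palais--Smale--Pohozaev condition \cite{HT,CT}, or an abstract theorem that supplies bounded Palais--Smale sequences, as in \cite{LL}. Ruiz's constrained minimization is discussed in Remark~\ref{rem:ruiz}.

\paragraph{What is new.}
The contribution is the proof. Its new step is to use the functional
\[
\Psi(\tau,u)=\tau^2+J(T_\tau u).
\]
The added term does not change the equation $\partial_u\Psi=0$, so it never has to be removed by a limit. It does break the scaling invariance, and a one-line identity then bounds \emph{every} Palais--Smale sequence of $\Psi$. I have not found this device in the literature.

The other ideas are classical, and we use them to shorten the rest of the argument. We work with radial functions, following Strauss \cite{S}. For (ii) we truncate the nonlocal term, a variant of the idea of Jeanjean and Le Coz \cite{JL} used in \cite{DSW}. A single lemma on duality maps, proved below, handles both $\Delta_p$ and $\Delta_q$. The two proofs compare as follows.

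\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.54\textwidth}|p{0.37\textwidth}}
In \cite{DSW}&Here\\ \hline
Minty--Browder theorem, weak and strong continuity of $u\mapsto\phi_u$, G\^ateaux estimates (Propositions 2.1--2.3)
&Lemma~\ref{dual} and the chain rule\\
Almost everywhere convergence of gradients, vanishing lemma, translations (Lemmas 3.1--3.3)
&Radial compactness and Lemma~\ref{dual}\\
Comparison of minimax levels, localized Palais--Smale sequence (Lemma 3.5)
&The identity \eqref{key}\\
A second mountain pass argument with its own Palais--Smale estimates (Lemmas 3.6--3.7)
&The same Proposition~\ref{main} as for (i)
\end{tabular}
\end{center}

\paragraph{Notation and standard facts.}
Let $W=W^{1,p}(\R^3)$, with $\|u\|^p=\int(|\nabla u|^p+|u|^p)$. Let $X\subset W$ be the closed subspace of radial, that is $O(3)$-invariant, functions. Let $Y=D^{1,q}(\R^3)$, with $\|\phi\|_Y=\|\nabla\phi\|_q$. Besides the Sobolev embeddings, we use the following textbook facts.

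\begin{enumerate}
\item[(F1)] The spaces $W$, $X$ and $Y$ are uniformly convex, by Clarkson's inequalities. In particular they are reflexive.
\item[(F2)] For $k>1$ and $\ell\ge1$, the map $u\mapsto|u|^k$ is $C^1$ from $L^{k\ell}$ to $L^\ell$, with derivative $v\mapsto k|u|^{k-2}u\cdot v$. Here $u$ may be vector valued.
\item[(F3)] The embedding $X\subset L^\ell$ is compact for $p<\ell<p^*$ \cite{S,L}. This follows from Rellich's theorem and the radial bound $|x|^2|u(x)|^p\le \mathrm{const}\cdot\|u\|^p$.
\item[(F4)] \emph{Mountain pass theorem} \cite{AR}. Let $\Psi$ be a $C^1$ functional on a Banach space that satisfies the Palais--Smale condition: every sequence along which $\Psi$ is bounded and $\Psi'\to0$ has a convergent subsequence. Suppose that $\Psi(0)=0$, that $\inf_{\|z\|=\rho}\Psi(z)>0$ for some $\rho>0$, and that $\Psi(\xi)<0$ for some $\xi$ with $\|\xi\|>\rho$. Then $\Psi$ has a critical point $z$ with $0<\Psi(z)\le\max_{0\le t\le1}\Psi(t\xi)$.
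\end{enumerate}

\section{The energy}

The first lemma is classical convex analysis. The two-sided comparison at the end of its proof is also used in \cite{DSW}.

\begin{lemma}\label{dual}
Let $Z$ be a uniformly convex Banach space, let $1<k<\infty$, and suppose that $N(z)=\|z\|^k/k$ is differentiable. Then $N':Z\to Z^*$ is a bijection with a continuous inverse $S$. Moreover, $H(g)=\|g\|^{k'}/k'$ is $C^1$ on $Z^*$, with $H'(g)h=\langle h,Sg\rangle$.
\end{lemma}

\begin{proof}
For $g\in Z^*$, the function $N-g$ is continuous, strictly convex and coercive on a reflexive space. It therefore has exactly one critical point, its minimizer $Sg$. Thus $S=(N')^{-1}$. Optimizing first over the sphere $\|z\|=t$ and then over $t$ gives
\begin{equation}\label{leg}
\max_{z\in Z}\big(\langle g,z\rangle-N(z)\big)=\max_{t\ge0}\big(t\|g\|-t^k/k\big)=H(g),
\end{equation}
and shows that $\|Sg\|=\|g\|^{k'-1}$ and $\langle g,Sg\rangle=\|g\|^{k'}$.

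Let $g_n\to g$. Then $\|Sg_n\|\to\|Sg\|$, which proves continuity at $g=0$. If $g\neq0$, then
\[
\|g\|\,\|Sg_n+Sg\|\ge\langle g,Sg_n+Sg\rangle=\|g_n\|^{k'}+\|g\|^{k'}+o(1)\longrightarrow2\|g\|\,\|Sg\|,
\]
so $Sg_n\to Sg$ by uniform convexity.

Finally, use $Sg$ as a competitor in \eqref{leg} for $g+h$, and $S(g+h)$ as a competitor for $g$. This gives
\[
\langle h,Sg\rangle\le H(g+h)-H(g)\le\langle h,S(g+h)\rangle.
\]
Since $S$ is continuous, the last assertion follows.
\end{proof}

Apply the lemma with $Z=Y$ and $k=q$, so that $N'=-\Delta_q$. By the Sobolev inequality, $L^m\subset Y^*$ continuously. Hence, for $u\in L^{ms}$, the function $\phi_u=S(|u|^s)$ solves the second equation of \eqref{sys}. Define
\[
A(u)=\frac1p\int|\nabla u|^p,\quad
B(u)=\frac1p\int|u|^p,\quad
C(u)=\frac1{q's}\big\||u|^s\big\|_{Y^*}^{q'},\quad
D(u)=\frac1r\int|u|^r.
\]
All four are $O(3)$-invariant. By Lemma~\ref{dual}, (F2) and the chain rule, $C(u)=H(|u|^s)/s$ is $C^1$ on $L^{ms}$, and so on $W$. For $u,v\in W$ we have
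\begin{equation}\label{C}
C'(u)v=\int\phi_u|u|^{s-2}uv,\qquad 0\le C(u)\le K\|u\|^{q's},
\end{equation}
where $K=K(p,q,s)>0$.

To treat both parts of the theorem together, fix $f\in C^1(\R)$ and put
\[
I(u)=A(u)+B(u)+f\big(\lambda C(u)\big)-D(u),\qquad u\in W.
\]
The usual energy $J$ is the case $f(t)=t$. By \eqref{C},
\begin{equation}\label{sol}
I'(w)=0\ \text{ and }\ f'\big(\lambda C(w)\big)=1
\quad\Longrightarrow\quad (w,\phi_w)\text{ solves \eqref{sys}}.
\end{equation}

Part (b) of the next lemma is an instance of the principle of symmetric criticality \cite{P,KO}.

\begin{lemma}\label{rad}
{\rm(a)} A bounded sequence $(w_n)$ in $X$ with $(I|_X)'(w_n)\to0$ has a convergent subsequence.

{\rm(b)} A critical point $w$ of $I|_X$ is a critical point of $I$ on $W$.
\end{lemma}

\begin{proof}
Write $I=N+G$, where $N(u)=\|u\|^p/p$ and $G=f(\lambda C)-D$.

(a) By (F3), we may assume that $(w_n)$ converges in $L^{ms}\cap L^r$. Since $G$ is $C^1$ on this space, $G'(w_n)$ converges in $X^*$. Hence $N'(w_n)$ converges in $X^*$. By Lemma~\ref{dual} with $Z=X$, the sequence $(w_n)$ converges in $X$.

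(b) The functional $g=I'(w)\in W^*$ is $O(3)$-invariant and vanishes on $X$. By Lemma~\ref{dual} with $Z=W$, the equation $N'(z)=g$ has a unique solution $z\in W$. By uniqueness, $z$ is radial. Thus $\|z\|^p=\langle g,z\rangle=0$, and so $g=N'(0)=0$.
\end{proof}

\section{The penalized functional}

Fix a real number $\kappa<r/p-1$, and set
\[
(T_\tau u)(x)=e^{\tau}u(e^{\kappa\tau}x),\qquad\tau\in\R.
\]
These operators form a group on $X$, and their norms are bounded for bounded $\tau$. The map $(\tau,u)\mapsto T_\tau u$ is continuous, by the density of test functions.

For $t>0$, $g\in L^m$ and $\psi\in Y$, we have
\[
\int g(tx)\psi(tx)\,dx=t^{-3}\int g\psi,\qquad
\|\psi(t\,\cdot)\|_Y=t^{1-3/q}\|\psi\|_Y.
\]
Hence $\|g(t\,\cdot)\|_{Y^*}=t^{-1-3/q'}\|g\|_{Y^*}$. It follows that $T_\tau$ multiplies $A,B,C,D$ by $e^{\alpha\tau},e^{\beta\tau},e^{\gamma\tau},e^{\theta\tau}$ respectively, where
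\[
\alpha=p+(p-3)\kappa,\qquad
\beta=p-3\kappa,\qquad
\gamma=q's-(q'+3)\kappa,\qquad
\theta=r-3\kappa.
\]
Since $\kappa<r/p-1$ and $p<r<p^*$,
\begin{equation}\label{exp}
\theta-\alpha=r-p-p\kappa>0,\qquad
\theta-\beta=r-p>0,\qquad
\theta>3(1-r/p^*)>0.
\end{equation}
Put $\delta=\min\{\theta-\alpha,\theta-\beta\}/p>0$. On $\R\times X$, with norm $|\tau|+\|u\|$, define
\begin{align*}
\Psi(\tau,u)&=\tau^2+I(T_\tau u)\\
&=\tau^2+e^{\alpha\tau}A(u)+e^{\beta\tau}B(u)+f\big(\lambda e^{\gamma\tau}C(u)\big)-e^{\theta\tau}D(u).
\end{align*}
The second line shows that $\Psi$ is $C^1$. The first shows that
\begin{equation}\label{du}
\partial_u\Psi(\tau,u)=(I|_X)'(T_\tau u)\circ T_\tau.
\end{equation}

\begin{proposition}\label{main}
Suppose that $f(0)=0$ and that, for some constant $L$,
\begin{equation}\label{f}
f(t)\ge0\quad\text{and}\quad\theta f(t)-\gamma tf'(t)\ge-L\qquad\text{for all }t\ge0.
\end{equation}
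Suppose also that $\Psi(\xi)<0$ for some $\xi\in\R\times X$. Then $I$ has a critical point $w\in X\setminus\{0\}$ with
\begin{equation}\label{bound}
\delta\|w\|^p\le\theta\max_{0\le t\le1}\Psi(t\xi)+L+1/\theta.
\end{equation}
\end{proposition}

\begin{proof}
For any $(\tau,u)$, write $w=T_\tau u$ and $t=\lambda C(w)$. The term $D$ cancels in $\theta\Psi-\partial_\tau\Psi$, leaving
\begin{equation}\label{key}
\begin{aligned}
\theta\Psi-\partial_\tau\Psi
&=\theta\tau^2-2\tau+(\theta-\alpha)A(w)+(\theta-\beta)B(w)+\theta f(t)-\gamma tf'(t)\\
&\ge\theta\tau^2-2\tau+\delta\|w\|^p-L.
\end{aligned}
\end{equation}

\emph{The Palais--Smale condition.} Suppose that $\Psi(\tau_n,u_n)$ is bounded and $\Psi'(\tau_n,u_n)\to0$. The left side of \eqref{key} is then bounded. Since $\theta,\delta>0$, both $\tau_n$ and $w_n=T_{\tau_n}u_n$ are bounded. The operators $T_{-\tau_n}$ are therefore uniformly bounded, and \eqref{du} gives $(I|_X)'(w_n)\to0$. By Lemma~\ref{rad}(a), a subsequence of $(\tau_n,w_n)$ converges. Along it, $u_n=T_{-\tau_n}w_n$ converges too.

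\emph{The geometry.} By \eqref{f} and the Sobolev inequality, there are $c_1,c_2>0$ such that
\[
\Psi(\tau,u)\ge\tau^2+2c_1\|u\|^p-c_2\|u\|^r\qquad\text{for }|\tau|\le1.
\]
As $r>p$, we get $\Psi\ge\tau^2+c_1\|u\|^p$ on a small closed ball about $(0,0)$. So $\Psi$ has a positive infimum on the boundary of this ball, and $\xi$ lies outside the ball. Also $\Psi(0,0)=0$.

\emph{Conclusion.} By (F4), $\Psi$ has a critical point $(\tau,u)$ with $0<\Psi(\tau,u)\le\max_{0\le t\le1}\Psi(t\xi)$. Here $u\ne0$, because the only critical value of $\Psi(\tau,0)=\tau^2$ is $0$. By \eqref{du} and Lemma~\ref{rad}(b), $w=T_\tau u\neq0$ is a critical point of $I$. Finally, \eqref{bound} follows from \eqref{key}, since $\partial_\tau\Psi(\tau,u)=0$ and $\theta\tau^2-2\tau\ge-1/\theta$.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of {\rm(i)}]
The inequality $r>r_0$ says exactly that we can choose $\kappa$ with
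\[
s-\frac r{q'}<\kappa<\frac rp-1.
\]
Then $\theta-\gamma=r-q's+q'\kappa>0$, so $f(t)=t$ satisfies \eqref{f} with $L=0$. Together with \eqref{exp}, this gives $\theta>\max\{\alpha,\beta,\gamma,0\}$. Hence, for any $\lambda>0$ and any $v\in X\setminus\{0\}$, we have $\Psi(\tau,v)\to-\infty$ as $\tau\to+\infty$. Proposition~\ref{main} and \eqref{sol} give the required solution.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Take $\kappa=0$, so that $\gamma=q's$, and let
\[
f(t)=\int_0^t\min\{1,(2-\sigma)_+\}\,d\sigma.
\]
Then $f'=1$ on $[0,1]$. For $t\ge0$ we have $0\le f(t)\le2$ and $0\le tf'(t)\le1$, so \eqref{f} holds with $L=q's$.

Since $r>p$, we can fix $v\in X$ with $\|v\|^p/p-D(v)<-2$. Put $\xi=(0,v)$. For every $\lambda>0$,
\[
\Psi(\xi)<0,\qquad\max_{0\le t\le1}\Psi(t\xi)\le\|v\|^p/p+2.
\]
Proposition~\ref{main} gives a critical point $w\in X\setminus\{0\}$ of $I$ with $\|w\|\le R$, where $R$ does not depend on $\lambda$. Set $\lambda^*=1/(KR^{q's})$. If $\lambda<\lambda^*$, then $\lambda C(w)<1$ by \eqref{C}. Thus $f'(\lambda C(w))=1$, and \eqref{sol} applies.
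\end{proof}

\begin{remark}
The solutions can also be taken nonnegative. First, $\phi_u\ge0$: for $g=|u|^s$, replacing $z$ by $|z|$ does not decrease the expression maximized in \eqref{leg}, and the maximizer is unique. Now run the same proof with $D(u)=\frac1r\int u_+^r$ and $v\ge0$. Testing $I'(w)=0$ with $\min\{w,0\}$ gives $w\ge0$.
\end{remark}

\begin{remark}\label{rem:ruiz}
For $p=q=s=2$, Ruiz \cite{Ruiz} proves (i) by minimizing $J$ over the set of maximum points of the scaling orbits. This does not carry over directly to the whole range \eqref{hyp}. Take $p=q=2$, $s=4$ and $5=r_0<r<6$. Then $\theta\ge\gamma$ forces $\kappa>1$, and so $\beta<0$. Thus $J(T_\tau u)\to+\infty$ as $\tau\to-\infty$ for $u\neq0$, and $J$ has no maximum on the orbit. The proof above needs no sign condition on $\alpha$, $\beta$ or $\gamma$.
\end{remark}

\end{document}
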